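\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GKdim}{GKdim}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{The Fredholm Index and Morita Equivalence of Leavitt Path Algebras with Gelfand-Kirillov Dimension $<4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leavitt path algebras of finite digraphs with Gelfand-Kirillov dimension less than 4 are classified up to Morita equivalence by the complete reductions of their digraphs, by a theorem of Ko\c{c} and \"Ozayd\i n. We give a short, self-contained proof. Two Morita equivalent algebras are corners of one ring. In that ring the vertices of the two reduced digraphs generate the same ideals, and the number of arrows from a vertex to a vertex it covers is the Fredholm index of a loop. The two arrow counts divide each other because the units of a Laurent polynomial ring are monomials. The argument also gives the Morita invariance of the weighted Hasse diagram in every finite Gelfand-Kirillov dimension.
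\end{abstract}

\section{Introduction}

Different digraphs often have Morita equivalent Leavitt path algebras, so one would like to know how much of a digraph the module category remembers. This paper approaches the question with linear algebra.

Abrams and Aranda Pino \cite{aa05} and Ara, Moreno and Pardo \cite{amp07} introduced the Leavitt path algebra $L(\Gamma)$ of a digraph $\Gamma$. For finite $\Gamma$, Alahmadi, Alsulami, Jain and Zelmanov \cite{aajz12} proved that $L(\Gamma)$ has finite Gelfand-Kirillov dimension exactly when the cycles of $\Gamma$ are pairwise disjoint. For such digraphs Ko\c{c} and \"Ozayd\i n \cite{ko22} showed that the weighted Hasse diagram is a Morita invariant. They deduced that in dimension less than 4 two algebras are Morita equivalent if and only if the complete reductions of their digraphs are isomorphic.

Their proof constructs a basis of $L(\Gamma)$, classifies the simple modules and computes the extensions between them (see also \cite{amt15}, \cite{mt26}). It locates the vertices in a filtration of the module category by Serre subcategories, using the description of all finitely generated projective modules in \cite{amp07}. We prove both theorems without any of these steps. The only results we import are Morita's theorem and the freeness of submodules of free modules over a principal ideal domain.

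Our tool is the Fredholm index, whose use here has precedents. Bavula \cite{bav09} used it to study automorphisms of the Jacobson algebra. Closest to our argument, Bossaller \cite{bos20} used it to show that certain extensions of $\F[x,x^{-1}]$ by $M_\infty(\F)$ are not isomorphic. The index is also an elementary form of the connecting map from $K_1$ to $K_0$, which is part of the filtered $K$-theory used by Eilers, Restorff, Ruiz and S{\o}rensen \cite{errs18}, \cite{errs16} to classify graph algebras. What shortens the proof is that we let both algebras act on a single module and ask only for a divisibility. We then never have to find out what a Morita equivalence does to a given module.

Section 2 fixes notation and recalls, with proofs, the standard facts that we need. In Section 3 we show that a chain of three vertices in the complete reduction forces the Gelfand-Kirillov dimension to be at least 4. The new argument is in Section 4, where we match the vertices (Proposition \ref{vertices}), then the arrows (Theorem \ref{arrows}), and read off the classification (Theorem \ref{main}).

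\section{Preliminaries}

\subsection{Digraphs and Leavitt Path Algebras}

Throughout, $\F$ is a field, digraphs $\Gamma=(V,E,s,t)$ are finite, and modules are unital right modules. Morita equivalences are not assumed to be $\F$-linear.

We write $u\leadsto v$, and call $v$ a \textit{successor} of $u$, if there is a path from $u$ to $v$, possibly of length 0. The successor is \textit{proper} if $v\neq u$. A set of vertices is \textit{hereditary} if it contains the successors of its elements. A \textit{sink} is a vertex emitting no arrow. A \textit{cycle} is a closed path of positive length whose arrows have distinct sources, taken up to rotation, and a \textit{loop} is a cycle of length 1.

The \textbf{Leavitt path algebra} $L(\Gamma)$ is the $\F$-algebra generated by orthogonal idempotents $v\in V$ with sum 1 and by elements $e=(se)e(te)$ and $e^*=(te)e^*(se)$ for $e\in E$, subject to
$$\text{(CK1)}\quad e^*f=\delta_{e,f}\,te, \qquad\qquad \text{(CK2)}\quad v=\sum_{se=v}ee^* \ \text{ if $v$ is not a sink.}$$
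For a path $p=e_1\cdots e_n$ put $p^*:=e_n^*\cdots e_1^*$, and put $v^*:=v$. By (CK1) we have $p^*p=tp$, and $p^*q=0$ if neither path is an initial segment of the other. Hence the elements $pq^*$ with $tp=tq$ span $L(\Gamma)$.

For a module $M$ and a nonsink $v$, the relations (CK1) and (CK2) say that
\begin{equation}\label{iso}
\Phi_v: Mv\longrightarrow \bigoplus_{se=v}Mte, \qquad y\longmapsto (ye)_e
\end{equation}
is an isomorphism with inverse $(y_e)_e\mapsto\sum y_ee^*$. So a module amounts to a vector space $Mv$ for each vertex and an isomorphism $\Phi_v$ for each nonsink, and a homomorphism amounts to a family of linear maps compatible with the $\Phi_v$. (This is the viewpoint of \cite[Section 2.3]{ko22}.) We may take every $Mv$ to have countably infinite dimension, so the vertices are nonzero in $L(\Gamma)$. The powers of a loop $c$ are then linearly independent: they are nonzero since $(c^*)^nc^n=sc$, and they have different degrees in the grading with $\deg e=1$ and $\deg e^*=-1$.

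\subsection{The Reduction Algorithm}

Let $v$ be a nonsink with no loop. To \textit{eliminate} $v$, add an arrow $fg$ from $sf$ to $tg$ for each pair of arrows with $tf=v=sg$, then remove $v$ and the arrows incident to it. Eliminating vertices until every nonsink has a loop produces a \textbf{complete reduction} of $\Gamma$. The next statement and its proof are due to Ko\c{c} and \"Ozayd\i n \cite[Theorem 4.1]{ko16}.

\begin{fact}\label{reduction}
Eliminating a vertex does not change the Morita type of $L(\Gamma)$.
\end{fact}

\begin{proof}
Every module is isomorphic to one in which $Mv=\bigoplus_{sg=v}Mtg$ and $\Phi_v$ is the identity. No $tg$ equals $v$, so for these modules and their homomorphisms the component at $v$ is determined by the other components. Substituting this sum for $Mv$ in the remaining $\Phi_u$ gives exactly the modules and homomorphisms for the new digraph.
\end{proof}

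The cycles of a digraph are pairwise disjoint if and only if each vertex emits at most one arrow lying on a cycle. Elimination preserves this property, since a new arrow $fg$ lies on a cycle only if $f$ and $g$ both do. In a complete reduction of such a digraph, therefore, each nonsink has exactly one loop and there are no other cycles. In particular $\leadsto$ is a partial order on its vertices. We say that $u$ \textit{covers} $w$ if $w$ is a proper successor of $u$ and no vertex lies strictly between them.

In this complete reduction let $c_v$ be the loop at $v$, with the convention that $c_v:=v$ \textit{if $v$ is a sink}. Let $E_v$ be the set of arrows with source $v$ that are not loops. Then for every vertex $v$
\begin{equation}\label{loop}
c_v^*c_v=v=c_vc_v^*+\sum_{f\in E_v}ff^*, \qquad\qquad c_v^*f=0 \ \text{ for } f\in E_v .
\end{equation}
Let $N(u,w)$ be the number of arrows from $u$ to $w$ in the complete reduction. The \textbf{weighted Hasse diagram} of \cite{ko22} records the poset of vertices of the complete reduction, which of them are sinks, and the numbers $N(u,w)$ for $u$ covering $w$.

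\subsection{The Fredholm Index}

A linear map $S$ between vector spaces is \textit{Fredholm} if its kernel and cokernel are finite dimensional. Its \textbf{index} is then $\ind S:=\dim\ker S-\dim\coker S$.

\begin{fact}\label{index}
(i) A map with a two-sided inverse modulo maps of finite rank is Fredholm.\\
(ii) A composite $TS$ of Fredholm maps is Fredholm, and $\ind TS=\ind T+\ind S$.\\
(iii) Fredholm maps whose difference has finite rank have the same index.
\end{fact}

\begin{proof}
(i) If $TS=1+A$ and $ST=1+B$ then $\ker S\subseteq\im A$ and $\im S\supseteq\ker B$.

(ii) Count dimensions in the exact sequence
$$0\to\ker S\to\ker TS\to\ker T\to\coker S\to\coker TS\to\coker T\to 0 .$$

(iii) The two maps agree on a subspace of finite codimension. Compose each with the inclusion of this subspace and apply (ii).
\end{proof}

\section{Gelfand-Kirillov Dimension}

Recall that $\GKdim A$ is the supremum of $\limsup_n\log(\dim W^n)/\log n$ over the finite dimensional subspaces $W$ of $A$ containing 1. Its exact value for $L(\Gamma)$ is computed in \cite{aajz12} and \cite{ko22}. The following easy case of their lower bound is enough for us.

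\begin{lemma}\label{growth}
If the cycles of $\Gamma$ are pairwise disjoint and a complete reduction of $\Gamma$ has a chain of three distinct vertices under $\leadsto$, then $\GKdim L(\Gamma)\geq 4$.
\end{lemma}

\begin{proof}
The reduction has arrows $u\stackrel{f}{\to}v\stackrel{g}{\to}w$ with $u,v,w$ distinct. The arrows of the reduction are distinct paths of $\Gamma$ that meet the surviving vertices exactly at their two ends. None is an initial segment of another, so they satisfy (CK1) in $L(\Gamma)$. Thus the elements $p_{ij}:=c_u^ifc_v^jg$ of $L(\Gamma)$ satisfy $p_{ij}^*p_{kl}=\delta_{i,k}\delta_{j,l}\,w$. Since $w\neq0$, the $n^4$ elements $p_{ij}p_{kl}^*$ with $0\leq i,j,k,l<n$ are linearly independent. They lie in $W^{4n}$, where $W$ is spanned by $1,c_u,c_v,f,g,c_u^*,c_v^*,f^*,g^*$.
\end{proof}

\section{Morita Invariants of $L(\Gamma)$}

In Sections 4.1 and 4.2, $\Gamma$ and $\Lambda$ are complete reductions of digraphs with pairwise disjoint cycles, their vertex sets are $V$ and $V'$, and $L(\Gamma)$ is Morita equivalent to $L(\Lambda)$.

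By Morita's theorem \cite[\S 22]{af92}, $L(\Lambda)\cong\End(P)$ as rings for a finitely generated projective generator $P$ over $L(\Gamma)$. We work in the usual linking ring
$$R:=\End_{L(\Gamma)}\big(L(\Gamma)\oplus P\big).$$
If $\pi$ is the projection onto the first summand, then $L(\Gamma)=\pi R\pi$ and $L(\Lambda)=(1-\pi)R(1-\pi)$. Each of the two summands is a direct summand of a finite power of the other, so $R\pi R=R=R(1-\pi)R$. We use nothing else about $R$. Hence everything proved for $\Gamma$ also holds for $\Lambda$.

We write $(X)$ for the two-sided ideal of $R$ generated by $X$. Thus $(V)=R=(V')$. For a vertex $v$ of either digraph, $I_v$ is the ideal of $R$ generated by the proper successors of $v$. Elements of $R$ keep their names in quotients of $R$.

\subsection{Recovering the Vertices}

The nilpotence in part (i) below is also used in \cite[Section 4.1]{ko22}. Part (ii) is the familiar computation of the corner at a sink or at a cycle without exits.

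\begin{lemma}\label{corner}
Let $H\subseteq V$ be hereditary, let $v\in V\setminus H$ and let $c:=c_v$.\\
(i) If $a\in(H)$ then $(c^*)^na=0$ for all large $n$. Consequently, if $J$ is an ideal of $R$ and $v\in J+(H)$, then $v\in J$. In particular $v\notin(H)$.

\smallskip\noindent
Suppose also that $H$ contains all proper successors of $v$, and put $\bar R:=R/(H)$.\\
(ii) The ring $v\bar Rv$ is $\F$ if $v$ is a sink, and is $\F[x,x^{-1}]$ with $x=c$, $x^{-1}=c^*$ otherwise.\\
(iii) If $\varepsilon\in\bar Rv\bar R$ is a nonzero idempotent then $\varepsilon\bar R\cong(v\bar R)^r$ for some $r\geq1$. In particular $v\in\bar R\varepsilon\bar R$.
\end{lemma}

\begin{proof}
(i) We have $va\in\sum_{h\in H}vRhR$, and $vRh=vL(\Gamma)h$ is spanned by elements $pq^*$ with $sp=v$ and $tp=tq\in H$. Such a path $p$ leaves $v$, so it begins with $c^mf$ for some $m\geq0$ and $f\in E_v$. Then $(c^*)^{m+1}p=0$ by (\ref{loop}), which proves the first claim. If $v=j+a$ with $j\in J$ and $a\in(H)$, then $v=(c^*)^nvc^n=(c^*)^njc^n\in J$ for large $n$. Taking $J=0$ shows that $v\notin(H)$.

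(ii) The ring $vRv=vL(\Gamma)v$ is spanned by the $pq^*$ with $sp=sq=v$, and those with $tp\neq v$ lie in $(H)$. So $v\bar Rv$ is generated over $\F$ by $c$ and $c^*$, which are inverse to each other in $v\bar Rv$ by (\ref{loop}). Since $v\notin(H)$, this settles the case of a sink. If $c$ is a loop and $g(c)\in(H)$ for a polynomial $g$, then $g(c)=(c^*)^ng(c)c^n=0$ for large $n$ by (i), so $g=0$.

(iii) Write $\varepsilon=\sum_{i=1}^m a_ivb_i$. Then $(y_i)_i\mapsto\varepsilon\sum a_iy_i$ maps $(v\bar R)^m$ onto the projective module $\varepsilon\bar R$. So $\varepsilon\bar R$ is isomorphic to the image of an idempotent in $\End((v\bar R)^m)=M_m(v\bar Rv)$. Over the principal ideal domain $v\bar Rv$ an idempotent matrix has free image and free kernel, so it is conjugate to a diagonal matrix of zeros and ones. This gives $\varepsilon\bar R\cong(v\bar R)^r$, with $r\geq1$ as $\varepsilon\neq0$. The identity of $v\bar R$ therefore factors through $\varepsilon\bar R$, so $v\in\bar R\varepsilon\bar R$.
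\end{proof}

The next proof starts by showing that an ideal generated by an idempotent is generated by vertices. A more general statement of this kind is deduced in \cite[Section 2]{errs16} from the description of all finitely generated projective modules. Here it follows from Lemma \ref{corner}.

\begin{proposition}\label{vertices}
There is an isomorphism of posets $v\mapsto v'$ from $V$ to $V'$ such that $(v)=(v')$ and $I_v=I_{v'}$. For each $v$ there are $a\in v'Rv$ and $b\in vRv'$ with
$$ab\equiv v' \quad\text{and}\quad ba\equiv v \pmod{I_v}.$$
Moreover, $v$ is a sink if and only if $v'$ is.
\end{proposition}

\begin{proof}
Let $\varepsilon\in R$ be an idempotent. Since $(V)=R$, there is a hereditary $H\subseteq V$ which is minimal subject to $\varepsilon\in(H)$. We claim that $(\varepsilon)=(H)$. Let $v\in H$ be a vertex which is not a proper successor of any vertex of $H$. Then $K:=H\setminus\{v\}$ is hereditary and contains the proper successors of $v$. By minimality $\varepsilon$ is nonzero in $R/(K)$, where it lies in the ideal generated by $v$. Lemma \ref{corner}(iii) gives $v\in(\varepsilon)+(K)$, so $v\in(\varepsilon)$ by Lemma \ref{corner}(i). Every vertex of $H$ is the end of a path $p$ starting at such a $v$, and $tp=p^*vp$. This proves the claim.

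Now let $v\in V$. By the claim for $\Lambda$, we have $(v)=(H')$ for some $H'\subseteq V'$. By the claim for $\Gamma$, each $z\in H'$ has $(z)=(H_z)$ with $H_z\subseteq V$ hereditary. So $v\in(\bigcup_zH_z)$, and Lemma \ref{corner}(i) forces $v\in H_z$ for some $z\in H'$. Then $(v)\subseteq(z)\subseteq(v)$. By symmetry we conclude that
$$\{(v)\mid v\in V\}=\{(z)\mid z\in V'\}.$$
In either digraph, $(w)\subseteq(u)$ if and only if $u\leadsto w$. One direction is $tp=p^*up$, and the other is Lemma \ref{corner}(i) applied to the set of successors of $u$. Hence the rule $(v)=(v')$ defines an isomorphism of posets, and $I_v=I_{v'}$.

Put $\bar R:=R/I_v$. By Lemma \ref{corner}(ii) for $\Lambda$, the ring $v'\bar Rv'$ is a domain, so $v'\bar R$ is nonzero and indecomposable. Lemma \ref{corner}(iii) then gives $v\bar R\cong v'\bar R$. This isomorphism and its inverse are left multiplications by elements of $v'\bar Rv$ and $v\bar Rv'$, which we lift to $a$ and $b$. Finally $v\bar Rv\cong v'\bar Rv'$, and by Lemma \ref{corner}(ii) the sinks are the vertices for which this ring is a field.
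\end{proof}

\subsection{Recovering the Arrows}

The module $M$ below is the $R$-module version of Chen's simple module at $w$ \cite{che15}, presented as in \cite{amt15} and \cite{ko22}. We do not need to know that it is simple.

\begin{theorem}\label{arrows}
If $u$ covers $w$ in $\Gamma$ then $N(u,w)=N(u',w')$. Thus $\Gamma$ and $\Lambda$ have isomorphic weighted Hasse diagrams.
\end{theorem}

\begin{proof}
Consider the $R$-module
$$M:=wR/(w-c_w^*)R .$$
Left multiplication by $\F w\subseteq L(\Gamma)$ makes $M$ a vector space, on which every element of $R$ acts linearly from the right.

For $y\in wR$, the elements $y$ and $(c_w^*)^ny$ have the same image in $M$. By Lemma \ref{corner}(i), the ideal $(H)$ therefore annihilates $M$ whenever $H\subseteq V$ is hereditary and $w\notin H$. We use this twice. First, $I_w$ annihilates $M$. So by Lemma \ref{corner}(ii), $Mw$ is $\F$ if $w$ is a sink and $\F[x,x^{-1}]/(1-x^{-1})$ otherwise. Second, the proper successors $z\neq w$ of $u$ form a hereditary set, because $u$ covers $w$. Since $(z)=(z')$, we obtain
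\begin{equation}\label{support}
\dim Mw=1, \qquad Mz=Mz'=0 \ \text{ for every proper successor } z\neq w \text{ of } u.
\end{equation}
It follows that every element of $I:=I_u=I_{u'}$ acts on $M$ with finite rank. In particular $d:=\dim Mw'$ is finite.

The isomorphism (\ref{iso}) shows that $c_u$ maps $Mu$ onto $Mu$, with kernel isomorphic to $\bigoplus_{f\in E_u}Mtf$. The same holds for $c_{u'}$ on $Mu'$. By (\ref{support}), the indices of these two maps are
$$\ind c_u=N(u,w), \qquad\qquad \ind c_{u'}=d\,N(u',w').$$

Take $a\in u'Ru$ and $b\in uRu'$ from Proposition \ref{vertices}. The maps $Mu'\to Mu$ and $Mu\to Mu'$ that they define are inverse to each other modulo maps of finite rank. By Fact \ref{index} they are Fredholm with opposite indices. Hence $ac_ub$ acts on $Mu'$ with index $N(u,w)$.

On the other hand, modulo $I$ the element $ac_ub$ is a unit of $u'(R/I)u'=\F[x,x^{-1}]$, with inverse $ac_u^*b$. The units of this ring are monomials, so
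$$ac_ub\equiv(\lambda u')\,c_{u'}^{\,k}\pmod I$$
for some $k\in\mathbb{Z}$ and some nonzero scalar multiple $\lambda u'$ of $u'$ in $L(\Lambda)$. Here $c_{u'}^{\,0}=u'$, and negative powers of $c_{u'}$ mean powers of $c_{u'}^*$, whose index is $-\ind c_{u'}$ by (\ref{loop}). Since $\lambda u'$ acts bijectively on $Mu'$, Fact \ref{index} gives
$$N(u,w)=k\,d\,N(u',w').$$
So $N(u',w')$ divides $N(u,w)$. Exchanging the roles of $\Gamma$ and $\Lambda$ shows that $N(u,w)$ divides $N(u',w')$. Hence they are equal.
\end{proof}

Together with Fact \ref{reduction}, this proves that the weighted Hasse diagram is a Morita invariant for all finite digraphs with pairwise disjoint cycles \cite[Section 5.2]{ko22}.

\subsection{Classification of $L(\Gamma)$ with $\GKdim L(\Gamma)<4$}

We now obtain the main theorem of \cite[Section 5.3]{ko22}. The complete reductions in the statement may be chosen arbitrarily.

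\begin{theorem}[Ko\c{c}, \"Ozayd\i n]\label{main}
Let $\F$ be any field and let $\Gamma$, $\Lambda$ be finite digraphs, each with pairwise disjoint cycles. Assume that $\GKdim L(\Gamma)<4$. Then the following are equivalent:\\
(i) $L(\Gamma)$ and $L(\Lambda)$ are Morita equivalent.\\
(ii) $\Gamma$ and $\Lambda$ have isomorphic weighted Hasse diagrams.\\
(iii) $\Gamma$ and $\Lambda$ have isomorphic complete reductions.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii): By Fact \ref{reduction}, Theorem \ref{arrows} applies to the complete reductions.

(ii) $\Rightarrow$ (iii): By Lemma \ref{growth} the reduction of $\Gamma$ has no chain of three vertices. The posets are isomorphic, so neither has the reduction of $\Lambda$. In both reductions, then, every arrow either is the unique loop at a nonsink or goes from a vertex to one that it covers. The isomorphism of weighted Hasse diagrams thus preserves the number of arrows between every ordered pair of vertices.

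(iii) $\Rightarrow$ (i): This is Fact \ref{reduction}.
\end{proof}

From dimension 4 on, an arrow may go from $u$ to a proper successor $w$ that $u$ does not cover. The index computation does not count these arrows, because $Mz$ is infinite dimensional when $z$ lies strictly between $u$ and $w$. An example in \cite[Section 5.3]{ko22} shows that their number is in fact not a Morita invariant.

\end{document}
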